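\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\CPM}{\mathrm{CPM}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

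\begin{document}

\title{Ribbon Graphs with Algebraic Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sibilla, Treumann and Zaslow identified the category $\CPM(\Gamma)$ of a dualizable ribbon graph with the perfect complexes on a nodal stacky curve. We determine all pairs of a connected graded ribbon graph $\Gamma$ and a Deligne--Mumford stack $X$ with $\CPM(\Gamma)\cong\Perf(X)$. A compact $\Gamma$ has such a mirror exactly when its grading comes from a holomorphic one-form, apart from one arithmetic family of exceptions. In that family the spin structure is even and the cone angles are $2\pi m_i$, where the $m_i$ are pairwise coprime and each is an odd square or three times an odd square. The first exception has genus five.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

\subsection{The Range of HMS in One Dimension}

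A ribbon graph $\Gamma$ is the spine of an oriented surface $\Sigma$. Its noncompact edges mark stops on $\partial\Sigma$, and a grading of $\Gamma$ is a line field on $\Sigma$. Following a proposal of Kontsevich \cite{K}, Sibilla, Treumann and Zaslow \cite{STZ} glued constructible sheaves along $\Gamma$ to obtain a dg category $\CPM(\Gamma)$. Their main theorem is an equivalence
$$\CPM(\Gamma)\cong\Perf(X)$$
when $\Gamma$ is ``dualizable.'' There $X$ is a chain or ring of orbifold lines with balanced nodes, and $\Sigma$ has genus zero or one. Lekili--Polishchuk \cite{LP1} and Habermann \cite{Ha} reached higher genus by allowing unbalanced nodes and cyclic generic stabilizers. Each of these results starts from a curve and produces a surface. They do not say which graded surfaces arise, or whether other stacks would produce more.

In this paper we find the exact range of the equivalence. Call a nonempty Deligne--Mumford stack $X$ a \emph{mirror} of $\Gamma$ if $\CPM(\Gamma)\cong\Perf(X)$. Our stacks are of finite type over $\bC$ with finite diagonal, and nothing else is assumed about them.

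We first find all mirrors of a connected $\Gamma$ (Theorem \ref{thm:main}). Apart from two kinds of zero-dimensional stacks, \emph{a mirror is a chain or ring of toric curves with abelian stabilizers}. Each such curve has an explicit graded surface, and it is a mirror of $\Gamma$ exactly when that surface is isomorphic to $\Sigma$.

We then decide which graphs have a mirror (Theorem \ref{thm:compact}). \emph{A compact connected $\Gamma$ has a mirror if and only if the following hold.}
\begin{enumerate}
\item \emph{The line field is orientable, and the boundary winding numbers are $-2m_1,\ldots,-2m_n$ with every $m_i\geq1$.}
\item \emph{In genus one, every nonseparating simple closed curve has winding number zero.}
\item \emph{If the $m_i$ are pairwise coprime, and each is an odd square or three times an odd square, then the spin structure is odd.}
\end{enumerate}
For noncompact $\Gamma$ we also obtain a necessary and sufficient condition (Theorem \ref{thm:noncompact}). It is in closed form when at most three boundary circles carry stops. In general it is a finite search among abelian groups.

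\subsection{Basic Idea; A First Example}

Take a projective line with two $\mu_m$-points, and glue them to a node $xy=0$ on which $\mu_m$ acts with weights $(1,k)$. The corresponding surface is a flat cylinder whose top is cut into $m$ intervals. These are glued to the bottom by the permutation $j\mapsto-j/k$ of $\bZ/m$. If $m$ is odd and $k+1$ is a unit, the result has genus $(m+1)/2$ and one puncture.

For $m\geq3$ such a surface carries two orientable gradings up to isomorphism, distinguished by the parity of the spin structure. We will see that our example has
$$(-1)^{\Arf}=-\jac{-2k}{m},$$
a Jacobi symbol. For $m=5$, the weights $k=1$ and $k=2$ give both parities. For $m=9$ the symbol is always $1$, and the even grading is missed.

To prove that no stack at all supplies the missing mirror, we recover the geometry of $X$ from the curves on $\Sigma$. In outline:
\begin{itemize}
\item An equivalence $\CPM(\Gamma)\cong\Perf(X)$ extends to one between the wrapped Fukaya category and $D^b(X)$.
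\item The quotient of the wrapped category by $\CPM(\Gamma)$ is semisimple. So $X$ has only ordinary double points.
\item The object $\cO_X$ is a closed curve or an arc. In the first case $\omega_X$ is trivial. In the second, the two ends of the arc give two disjoint divisors whose sum is anticanonical. Either way $X$ is a curve with toric components.
\item Generic stabilizers can reverse the parity, but only when two of the $m_i$ have a common factor.
\end{itemize}

Section 2 collects the results that we quote. In Section 3 we define balloon stacks and prove mirror symmetry for them. In Section 4 we prove the converse. In Section 5 we compute parities and classify the graphs.

\subsection{Influences}

The following works are the closest to ours, or supply tools that we use.
\begin{itemize}
\item \emph{Sibilla--Treumann--Zaslow} \cite{STZ} glue wheels to match the gluing of orbifold lines. Section 3 uses their method. Its main theorem is due to them, to \emph{Lekili--Polishchuk} \cite{LP1} and to \emph{Habermann} \cite{Ha} when the generic stabilizers are cyclic. The new results are in Sections 4 and 5.
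\item \emph{Lekili--Polishchuk} \cite{LP2} classify line fields, building on work of Johnson and Kawazumi. They also compute the parity above for $k=1,2$.
\item \emph{Haiden--Katzarkov--Kontsevich} \cite{HKK} and \emph{Opper--Plamondon--Schroll} \cite{OPS} describe the objects and the Serre functor by curves. \emph{Opper} \cite{Op} shows that the wrapped category determines the graded surface.
\item \emph{Booth--Goodbody--Opper} \cite{BGO} recover the wrapped category from its finite modules when there is a stop and no puncture has winding number zero. Proposition \ref{prop:wrapped} is of the same kind and allows no stops. Its last step adapts an idea of Oppermann--\v S\v tov\'\i\v cek \cite{OS}.
\item \emph{L\'opez Mart\'\i n} \cite{LM} studies Fourier--Mukai partners of genus one curves among projective schemes. \emph{Chen--Chen--Lau--Ono--Zhang} \cite{CCLOZ} use Jacobi symbols for the parity of $k$-differentials.
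\item \emph{Pascaleff--Sibilla} \cite{PS} and \emph{Burban--Drozd} \cite{BD} study Landau--Ginzburg and noncommutative mirrors. Our nonexistence results do not concern these.
\end{itemize}

\section{Notation and conventions}

Categories are $\bC$-linear, triangulated, idempotent complete dg categories, and equivalences are dg equivalences. We write $\Hom^*$ for the sum of the morphism spaces of all degrees.

\subsection{Background on graded ribbon graphs}

Ribbon graphs are finite, may have noncompact edges, and have no vertex of degree less than two. Let $\Gamma$ be graded, with surface $\Sigma$ of genus $g$. A boundary circle is \emph{stopped} if it carries a stop, and is a \emph{puncture} otherwise. An isomorphism of graded surfaces preserves the orientation, the stops and the homotopy class of the line field.

The winding number $w$ counts half turns, and boundary circles have the boundary orientation. For connected $\Sigma$ the Poincar\'e--Hopf theorem gives
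\begin{equation}\label{eq:PH}
\sum_i\big(w(\partial_i\Sigma)+2\big)=4-4g.
\end{equation}
The line field is \emph{orientable} if it comes from a vector field, or equivalently if all winding numbers are even. A puncture with $w=-2m$ is said to have \emph{angle} $m$.

Suppose the line field is orientable and each boundary circle has $w\equiv2\pmod4$. The closed surface $\overline\Sigma$ then has a spin structure. Its quadratic form on $H_1(\overline\Sigma;\bF_2)$ is given on simple closed curves by $q(\gamma)=w(\gamma)/2+1$ \cite{J}. We put $\varepsilon=(-1)^{\Arf(q)}$, so an odd spin structure has $\varepsilon=-1$. In genus one, let $\widetilde A$ be the gcd of the numbers $w(\partial_i\Sigma)+2$ and the winding numbers of two simple curves forming a basis of $H_1(\overline\Sigma)$. It equals the gcd of the winding numbers of all nonseparating simple curves.

\begin{theorem}[{\cite[Corollary 1.2.6]{LP2}}]\label{thm:LP}
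Two connected graded surfaces with orientable line fields are isomorphic if and only if the following hold. Their boundary circles can be matched so as to preserve winding numbers and numbers of stops. In genus one, $\widetilde A$ agrees. In genus at least two, $\varepsilon$ agrees whenever it is defined.
\end{theorem}

\subsection{Background on $\CPM$ and the wrapped category}

Let $\cW(\Gamma)$ be the partially wrapped Fukaya category of $\Sigma$ \cite{HKK}. It is smooth, and it is the colimit over $\Gamma$ of type $A$ quiver categories (\cite[\S3.6]{HKK}, see also \cite{DK}). Its modules with finite-dimensional values therefore form the corresponding limit, which is the construction of \cite{STZ}. We take this category of modules as the definition of $\CPM(\Gamma)$ for every graded $\Gamma$.

If $\Gamma$ is a circle, then $\CPM(\Gamma)$ consists of the finite modules over a graded ring $\bC[t^{\pm1}]$. It is zero if $|t|\neq0$, and has no generator if $|t|=0$. In the next theorem $\Gamma$ is connected and is not a circle.

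\begin{theorem}[{\cite[\S\S3--4]{HKK}, \cite[\S\S2--5]{OPS}}]\label{thm:curves}
\
\begin{enumerate}
\item Every essential embedded arc belongs to a full system of disjoint arcs, and such a system generates $\cW(\Gamma)$. For $L',L$ in the system, $\Hom^*(L',L)$ has a basis consisting of the identity, if $L'=L$, and the boundary paths from $L'$ to $L$ that avoid the stops. Composition is concatenation up to sign. A full turn around a puncture $b$ has degree $d_b=-w(b)$.
\item $\CPM(\Gamma)$ is the full subcategory of those $P\in\cW(\Gamma)$ for which all $\Hom^*(L,P)$ are finite-dimensional. For such $P$, all $\Hom^*(P,L)$ are finite-dimensional too.
\item An indecomposable object of $\CPM(\Gamma)$ is either a graded closed curve with a local system, or one of countably many graded arcs with ends on stopped circles. The \emph{boundary arcs}, which cut off a single stop, are nonzero and orthogonal to all closed curves.
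\item $\CPM(\Gamma)$ has a Serre functor $S$. If $E$ is a closed curve, then $SE\cong E[1]$. If $E$ is an arc, there is a triangle
$$SE[-1]\to E'\oplus E''\to E\to SE$$
in which the cones of $E'\to E$ and $E''\to E$ are graded boundary arcs.
\end{enumerate}
\end{theorem}

In (4), the objects $E'$ and $E''$ come from moving one end of $E$ past a stop, and may be zero. To read (2)--(4) from the references, put one new stop on each puncture. This gives the smooth and proper category of a graded gentle algebra. Then $\cW(\Gamma)$ is its quotient by the new boundary arcs, and $\CPM(\Gamma)$ is their orthogonal on either side.

\begin{theorem}[{\cite[Theorem B]{Op}}]\label{thm:torelli}
For connected $\Gamma$ and $\Gamma'$, the categories $\cW(\Gamma)$ and $\cW(\Gamma')$ are equivalent if and only if the graded surfaces are isomorphic.
\end{theorem}

\subsection{Background on algebraic stacks}

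Let $X$ be a Deligne--Mumford stack with coarse space $\pi:X\to X_c$. Write $D^b(X)$ for its bounded derived category of coherent sheaves. \'Etale locally on $X_c$, it has the form $[\Spec R/H]$ with $H$ finite. The category $\Dqc(X)$ is compactly generated by one perfect complex $G$, and its compact objects are the perfect complexes \cite[Theorem A]{HR}. If $X$ is proper and Gorenstein of dimension $n$, the Serre functor of $\Perf(X)$ is $-\otimes\omega_X[n]$ \cite{Ni}.

\begin{remark}\label{rem:split}
Suppose the inertia of $X$ has a nontrivial normal subgroup $N$ that is finite \'etale over $X$. Averaging over $N$ splits every sheaf into its invariants and a complement. Hence $D^b(X)$ is a product of two nonzero categories.
\end{remark}

\begin{lemma}\label{lem:finite}
Suppose that $\Hom^*$ is finite-dimensional on $\Perf(X)$. Then $X$ is proper. An object $M\in\Dqc(X)$ lies in $D^b(X)$ if and only if $\Hom^*(P,M)$ is finite-dimensional for every perfect $P$.
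\end{lemma}

\begin{proof}
If $X_c$ is not proper, Chow's lemma gives a finite map $f:Z\to X_c$ from an affine curve. By perfect approximation \cite{Stacks}, there is a map from a perfect complex $Q$ to $f_*\cO_Z$ whose cone lies in arbitrarily negative degrees. Then $H^0(X,\pi^*Q)=H^0(Z,\cO_Z)$ is infinite-dimensional, a contradiction.

For proper algebraic spaces the second assertion is \cite[Theorem 1.1.3]{BNP}. For $X$, the ``only if'' part follows from properness. Conversely, if $M$ has the finiteness property, then so does $\pi_*(G^\vee\otimes M)$, which therefore lies in $D^b(X_c)$. Take a chart $[\Spec R/H]$ as above. It is affine over $X$, so the restriction of $G$ generates its perfect complexes, and among them $\cO\otimes\bC[H]$. It follows that $M|_{\Spec R}$ has bounded cohomology, finitely generated over $R^H$.
\end{proof}

\section{Gerby balloons and their ribbon graphs}

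\subsection{Balloon stacks}

\begin{definition}
A \emph{gerby balloon} is a stack with coarse space $\bP^1$ in which the complements of $\infty$ and of $0$ have the forms $[\bA^1/H]$ and $[\bA^1/H']$. Here $H$ and $H'$ are finite abelian groups acting through characters. A \emph{balloon stack} is a chain or ring of gerby balloons, with the residual gerbe at $\infty$ of each one identified with the residual gerbe at $0$ of the next.
\end{definition}

Near a point of gluing, a balloon stack is $[\{xy=0\}/H]$. A ring may consist of a single balloon.

\begin{definition}
A \emph{node} is a triple $(A,a,b)$, where $A$ is a finite abelian group and $a,b\in A$. A \emph{ring datum} is a cyclic sequence of $r\geq1$ nodes $(A_v,a_v,b_v)$ together with isomorphisms
$$B_v:=A_v/\langle b_v\rangle\cong A_{v+1}/\langle a_{v+1}\rangle.$$
A \emph{chain datum} has nodes $v=1,\ldots,r$ with $r\geq0$, two \emph{ends} $(A_0,b_0)$ and $(A_{r+1},a_{r+1})$, and such isomorphisms for $0\leq v\leq r$. At a node we put $m_v=\ord(a_v+b_v)$.
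\end{definition}

A balloon stack determines a datum. The group $A_v$ consists of the characters of the stabilizer of the $v$th special point. The elements $a_v$ and $b_v$ are the cotangent characters of the preceding and following balloons. The group $B_v$ consists of the characters of the generic stabilizer of the following balloon.

Every datum arises in this way. Indeed, if $H$ acts on $\bG_m$ through a character with kernel $K$, then $[\bG_m/H]$ is a gerbe on $\bG_m$ with constant band $K$. It is trivial, since $H^2(\bG_m,K)=0$. So the local models can be glued using any isomorphisms of the groups $K$.

\subsection{The graph of a datum}

A \emph{wheel} is a circle with upward and downward spokes. For each $\beta\in B_v$ take one wheel. Label its downward spokes by the coset $\beta\subset A_v$ and its upward spokes by the coset $\beta\subset A_{v+1}$. As one moves to the right, the labels increase by $b_v$ along the bottom and decrease by $a_{v+1}$ along the top. At a node, each $\psi\in A_v$ labels one upward and one downward spoke, and we join these two. The spokes at the ends stay noncompact. For the datum of $X$ we call this chordal graph $\Gamma_X$. We call a datum \emph{connected} if its graph is.

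The surface is flat. Thicken each wheel of $B_v$ to a horizontal cylinder of circumference $1/|B_v|$, and each spoke labeled by $A_v$ to an interval of length $1/|A_v|$ on its top or bottom. Glue intervals with equal labels by translation, and remove their endpoints. Twisting a cylinder does not change the graded surface.

The grading is the horizontal line field. This is the grading used in \cite{STZ}: the two microlocal stalks of a skyscraper sheaf lie in the same degree, so a vertical line keeps its phase from one wheel to the next.

\begin{proposition}\label{prop:invariants}
The line field of a datum is orientable. The node $v$ contributes $|A_v|/m_v$ punctures of angle $m_v$. A ring has no stops. A chain has $|B_0|$ circles with $\ord(b_0)$ stops each and $|B_r|$ circles with $\ord(a_{r+1})$ stops each, all of winding number zero.
\end{proposition}

\begin{proof}
The gluings are translations, so the horizontal vector field is well defined. Seen from above, the right endpoint of the interval $\psi$ is the left endpoint of $\psi+b_v$. Seen from below, that point is the right endpoint of $\psi+b_v+a_v$. Thus the endpoints correspond to the cosets of $\langle a_v+b_v\rangle$, and each has cone angle $2\pi m_v$. The stopped circles are the free horizontal boundaries of the end cylinders.
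\end{proof}

\begin{remark}
The curves of \cite{STZ} are those with $B_v=0$ and $a_v+b_v=0$ throughout. Their graphs are the dualizable ones in which the chords meet consecutive wheels in the same cyclic order, as is implicit in that paper.
\end{remark}

We need two more cases. For $X=\Spec\bC$, let $\Gamma_X$ be a single edge. Call $X=[\Spec(\bC[x]/x^2)/\mu_s]$, with $s\geq1$ and $\mu_s$ acting faithfully on $x$, a \emph{double point}. For this $X$, let $\Gamma_X$ be a circle with $s$ noncompact edges on one side, graded so that the puncture has $w=-s$.

\subsection{Perfect complexes on balloon stacks}

\begin{theorem}[HMS]\label{thm:HMS}
If $X$ is a balloon stack, a point or a double point, then $\Perf(X)\cong\CPM(\Gamma_X)$.
\end{theorem}

\begin{proof}
Let $X$ be a balloon stack with normalization $\widetilde X$, and let $H_v$ be the stabilizers of its nodes. Then $\Perf(X)$ is the equalizer of
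$$\Perf(\widetilde X)\rightrightarrows\prod_v\Perf(BH_v)=\prod_v\prod_{\psi\in A_v}\Perf(\bC).$$
This is an \'etale local statement, proved for $xy=0$ in \cite[\S4.2]{STZ}. The category $\CPM(\Gamma_X)$ is the analogous equalizer, formed from the categories of the wheels and their microlocal stalks. So it suffices to match each balloon with its wheels, compatibly with these functors.

Let $Y$ be the $v$th balloon, and put $a=a_{v+1}$ and $b=b_v$. Decomposing under the generic stabilizer gives $\Perf(Y)=\prod_{\beta\in B_v}\Perf(Y)_\beta$. There is a line bundle of each weight $\beta$. To see this, extend $\beta$ to characters of the two stabilizers. The resulting bundles on the two charts differ on the overlap by a line bundle pulled back from $\bG_m$, so they glue. Tensoring with this bundle translates the labels at both ends and reduces us to $\beta=0$.

Now $\Perf(Y)_0$ is the category of an orbifold line with points $p$ and $p'$ of orders $s=\ord(a)$ and $s'=\ord(b)$. It has the tilting bundle \cite{GL} whose summands form the two arms
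$$\cO\to\cO(p)\to\cdots\to\cO(sp),\qquad \cO\to\cO(p')\to\cdots\to\cO(s'p')=\cO(sp).$$
The cone of $R\Gamma(E(-(i+1)p))\to R\Gamma(E(-ip))$ is the part of weight $-ia$ in the fiber of $E$ at $p$. On the second arm the weights are $-ib$. Go out along the first arm and back along the second. The cones of the arrows then have labels $0,-a,-2a,\ldots$ followed by $b,2b,\ldots,0$. By \cite[\S3.3]{STZ}, the representations of this quiver form the category of a wheel with $s$ upward and $s'$ downward spokes, and the cones are its microlocal stalks. The labels are those of $\Gamma_X$.

The case of a point is clear. For a double point, $D^b(X)$ is generated by $s$ simple sheaves. Their $\Ext$ algebra is the path algebra of an oriented $s$-cycle with arrows of degree one, and it is formal because it has no relations. The $s$ radial arcs generate $\cW(\Gamma_X)$ and have the same algebra. Hence $D^b(X)\cong\cW(\Gamma_X)$. On both sides, now take the objects that have finite-dimensional $\Hom^*$ with every object.
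\end{proof}

\section{Reconstruction of the mirror}

Throughout this section $\Gamma$ is connected, $X$ is nonempty, and $\Phi:\CPM(\Gamma)\to\Perf(X)$ is an equivalence. Since $\Perf(X)$ is nonzero and has a generator, $\Gamma$ is not a circle. By Lemma \ref{lem:finite}, $X$ is proper. We abbreviate $\cW=\cW(\Gamma)$ and $\CPM=\CPM(\Gamma)$.

\subsection{From perfect to coherent complexes}

Restricting modules from $\cW$ to $\CPM$ gives a functor $\Psi:\cW\to\Dqc(X)$ that extends $\Phi$ and satisfies
$$\Hom^*(\Phi P,\Psi M)=\Hom^*(P,M)\qquad(P\in\CPM).$$
By Theorem \ref{thm:curves}(2) and Lemma \ref{lem:finite}, it takes values in $D^b(X)$.

For an embedded arc $L$ and a puncture $b$, let $u_{L,b}\in\Hom^{d_b}(L,L)$ be the sum of the full turns based at the ends of $L$ that lie on $b$.

\begin{lemma}\label{lem:positive}
Every puncture has $d_b>0$.
\end{lemma}

\begin{proof}
Choose an essential embedded arc $L$ with one end on $b$ and the other on $b$ or on a stopped circle. This is possible because $\Gamma$ is not a circle. Put $u=u_{L,b}$. For $L'$ in a full system containing $L$, the $\bC[u]$-module $\Hom^*(L',L)$ is finitely generated, and it has positive rank when $L'=L$.

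Suppose $d_b=0$. For each $\lambda\in\bC$, the cone of $u-\lambda$ is a nonzero object of $\CPM$. If $\lambda$ is not an eigenvalue of $u$ on the finite-dimensional space $\Hom^*(\Phi^{-1}G,L)$, this cone receives no morphisms from the generator $\Phi^{-1}G$. That is impossible.

Suppose $d_b<0$. The cone $P_N$ of $u^N$ lies in $\CPM$, and $\dim\Hom^*(L,P_N)\geq N$. Since $\Psi L$ is bounded, $\Psi(u^N)=0$ for large $N$. Then $\Phi P_N$ is a sum of two shifts of $\Psi L$. So $\Psi L=\Phi Q$ for some $Q\in\CPM$, and $P_N$ is a sum of two shifts of $Q$. This gives $N\leq2\dim\Hom^*(L,Q)$ for all large $N$, again impossible.
\end{proof}

Fix a full system of arcs and a positive common multiple $d$ of the $d_b$. For $L$ in the system put
$$u_L=\sum_bu_{L,b}^{\,d/d_b}\in\Hom^d(L,L).$$
Each $\Hom^*(L',L)$ is bounded below and has graded pieces of bounded dimension. The element $u_L$ acts on it with finite-dimensional kernel and cokernel. In particular the cone of $u_L^N$ lies in $\CPM$.

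\begin{proposition}\label{prop:wrapped}
The functor $\Psi:\cW\to D^b(X)$ is an equivalence, and $D^b(X)$ is not a product of two nonzero categories.
\end{proposition}

\begin{proof}
Consider the triangle $P_N\to L\to L[Nd]$ defined by $u_L^N$, and fix $i$ and $L'$. Both $\Hom^*(L,L')$ and $\Hom^*(\Psi L,\Psi L')$ are bounded below. So for large $N$,
$$\Hom^i(L,L')\cong\Hom^i(P_N,L')\cong\Hom^i(\Phi P_N,\Psi L')\cong\Hom^i(\Psi L,\Psi L').$$
Hence $\Psi$ is fully faithful.

Let $M\in D^b(X)$, and let $\widetilde M$ be the $\cW$-module $\Hom(\Psi(-),M)$. Its values are bounded below and finite-dimensional in each degree. Restriction of modules extends $\Psi$ to a functor $\widehat\Psi$ that preserves colimits, and $\widehat\Psi\widetilde M=M$.

Since $\cW$ is smooth, its diagonal bimodule is a summand of a finite twisted complex of bimodules $L'\boxtimes L$. So $\widetilde M$ is a summand of a twisted complex $T$ with finitely many terms $V_j\otimes L_j$, where each $V_j$ is a shift of a value of $\widetilde M$. The $L_j$ are compact, so the differential of each basis vector of $V_j$ involves only finitely many others. Thus for every $N$, the finitely many basis vectors of degree less than $N$ lie in a finite subcomplex $T'\in\cW$.

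There is a constant $c$, independent of $N$, such that $\widehat\Psi(T/T')$ lies in degrees at least $N-c$. For large $N$ it receives no nonzero map from $M$. The split injection $M\to\widehat\Psi T$ then factors through $\Psi T'$. So $M$ is a summand of $\Psi T'$ and lies in the image of $\Psi$.

Finally, the generating arcs are indecomposable. As $\Sigma$ is connected, any two of them are linked by a chain of nonzero morphisms. So $\cW$ is not a product.
\end{proof}

\subsection{The singularities of a mirror}

\begin{lemma}\label{lem:asymptotic}
Let $M\in\cW$ and $E=\Hom^*(M,M)$. The dimensions of the $E^i$ are bounded, and every nilpotent homogeneous ideal of $E$ is finite-dimensional.
\end{lemma}

\begin{proof}
The first assertion holds for morphisms between the generating arcs, and follows in general by d\'evissage. In the same way $E$ is bounded below.

Let $\cQ=\cW/\CPM$. The maps $L\to L[d]\to L[2d]\to\cdots$ have cones in $\CPM$. Their colimit receives no morphisms from $\CPM$, by Theorem \ref{thm:curves}(2). Therefore
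$$\Hom^*_\cQ(L',L)=\Hom^*(L',L)[u_L^{-1}].$$
This has two consequences. First, $\Hom^i\to\Hom^i_\cQ$ is bijective for $i\gg0$. This holds for arcs, and so for any two objects.

Second, inverting $u_L$ kills the paths on stopped circles and inverts the paths on punctures. So in $\cQ$ the endomorphism algebra of the sum of the arcs is a product of graded matrix algebras over the rings $\bC[t_b^{\pm1}]$, with $|t_b|=d_b$. There is one row for each end of an arc on $b$. All graded modules over this algebra are projective. Hence $M$ becomes a sum of summands of shifted arcs, and $E_\cQ=\Hom^*_\cQ(M,M)$ is again such a product.

Let $J\subset E$ be a homogeneous ideal with a nonzero element $j$ of very large degree. There is a homogeneous $y\in E_\cQ$ for which $jy$ is a nonzero idempotent. Multiply $y$ by a central unit of large degree. Then $y$ comes from $E$, and $jy$ is an element of $J$ that is not nilpotent.
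\end{proof}

\begin{proposition}\label{prop:odp}
The complete local rings of an \'etale atlas of $X$ are regular or of the form $\bC[[x_1,\ldots,x_e]]/(x_1^2+\cdots+x_e^2)$.
\end{proposition}

\begin{proof}
Let $x:\Spec\bC\to X$ have stabilizer $H$ and complete local ring $R$, and suppose $R$ is not regular. The $\Ext$ algebra of $x_*\bC$ is $\Ext^*_R(\bC,\bC)\rtimes H$. By Proposition \ref{prop:wrapped} and Lemma \ref{lem:asymptotic}, the Betti numbers of $\bC$ over $R$ are bounded. This forces $R$ to be a hypersurface $\bC[[x_1,\ldots,x_e]]/(f)$ with $f$ of order at least two \cite[\S8.1]{Av}.

Let $f_2$ be the quadratic part of $f$. The algebra $\Ext^*_R(\bC,\bC)$ is the Clifford algebra over $\bC[t]$ generated by $\Ext^1$, with relations $\xi^2=f_2(\xi)t$ and $|t|=2$ \cite{Sj}. The radical of $f_2$ is $H$-stable, and it generates a nilpotent ideal in the crossed product. This ideal is infinite-dimensional unless the radical is zero. So $f_2$ is nondegenerate, and the Morse lemma applies.
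\end{proof}

Thus $X$ is Gorenstein. It is connected by Proposition \ref{prop:wrapped}, so it has pure dimension $n$. If $n\geq1$, it is reduced.

\subsection{The structure sheaf as a curve}

We now identify $\CPM$ with $\Perf(X)$.

\begin{proposition}\label{prop:logCY}
Suppose $n\geq1$. Then $n=1$, and there is an effective Cartier divisor $D$ with $\omega_X(D)\cong\cO_X$. If $\cO_X$ is a closed curve, then $D$ is empty. If $\cO_X$ is an arc, then $D$ is disconnected.
\end{proposition}

\begin{proof}
There are only countably many arcs. So for all but countably many smooth closed points $x$, every simple sheaf at $x$ is a closed curve. A boundary arc is orthogonal to these sheaves, so $x$ is not in its support. Hence the support of a boundary arc contains no component of $X$.

The object $\cO_X$ is indecomposable, and we apply Theorem \ref{thm:curves}(4) to it. If it is a closed curve, then $\omega_X[n]\cong\cO_X[1]$ and we are done. Otherwise there is a triangle
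$$\omega_X[n-1]\to E'\oplus E''\to\cO_X.$$
The maps $E'\to\cO_X$ and $E''\to\cO_X$ have nonzero cones, and they are isomorphisms on a dense open set. Restricting the triangle to that set gives $n=1$. Then $E'\oplus E''$ is a vector bundle of rank two. Its summands are $\cO(-D')$ and $\cO(-D'')$ for nonempty effective Cartier divisors $D'$ and $D''$. These are disjoint because $E'\oplus E''\to\cO_X$ is onto. Taking determinants gives $\omega_X\cong\cO(-D'-D'')$.
\end{proof}

\begin{proposition}\label{prop:balloon}
The stack $X$ is a balloon stack, a point or a double point.
\end{proposition}

\begin{proof}
If $n=0$, then $X=[\Spec R/H]$ with $R=\bC$ or $R=\bC[x]/x^2$. The action is faithful by Remark \ref{rem:split} and Proposition \ref{prop:wrapped}. So $X$ is a point or a double point. From now on $n=1$, and $X$ is nodal.

Let $\theta$ trivialize $\omega_X(D)$. On a component $Y$ of the normalization, $\theta$ descends to a meromorphic one-form $\bar\theta$ on the coarse curve $Y_c$. Consider a point where $Y\to Y_c$ has ramification index $s$. Suppose that $\theta$ has a pole of order $e\geq0$ there and that $\bar\theta$ has order $\nu$. Then
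$$s(\nu+1)=1-e.$$
If $e=0$, then $s=1$ and $\nu=0$. If $e=1$, then $\nu=-1$. If $e\geq2$, then $\nu\leq-2$. So $\bar\theta$ has no zeros. Either $Y_c$ is elliptic and there are no poles, or $Y_c=\bP^1$ and the poles have total order two. The poles lie exactly over the nodes and over $D$.

Suppose that $D$ contains a node or has a multiple point. Then $e\geq2$ on each branch through that point, so the components through it have no other pole. They make up all of $X$, and $D$ is supported at one point. This contradicts Proposition \ref{prop:logCY}. Thus all poles are simple. At a node, $\theta$ has opposite nonzero residues on the two branches, so the stabilizer cannot exchange them.

Suppose some $Y_c$ is elliptic. Then $D$ is empty and $X=Y$ is a gerbe over $Y_c$. By Remark \ref{rem:split}, $X=Y_c$. As $X$ is smooth, $\cW=\CPM$, and $\Sigma$ has no punctures. So $\Sigma$ has a stop, and hence a boundary arc $\delta$. This is a nonzero torsion complex, so $\Hom^*(\cO_X,\delta)\neq0$. But $\cO_X$ is a closed curve, a contradiction.

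So each $Y_c$ is a $\bP^1$ with two poles, and the components form a chain or a ring. Each $Y$ is a gerbe over an orbifold line that is ramified at most at these two points. The complement of either point is a gerbe over $[\bA^1/\mu_s]$. It becomes neutral over $\bA^1$, so it has $\bA^1$ as a finite \'etale cover. As $\bA^1$ is simply connected, this complement is $[\bA^1/H]$, where $H$ acts through a character.

It remains to see that these groups are abelian. Let $K$ be the kernel of the character, and let $\sigma$ be the monodromy automorphism of $K$ around $\bG_m$. The subgroup $[H,H]\subset K$ is generated by $[K,K]$ and the elements $k^{-1}\sigma(k)$. It is therefore the same for the two charts of $Y$. The two branches at a node have the same $H$. So the commutator subgroups glue to a normal subgroup of the inertia, finite \'etale over $X$. It is trivial by Remark \ref{rem:split}.
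\end{proof}

We can now prove the converse of Theorem \ref{thm:HMS}.

\begin{theorem}[All mirrors]\label{thm:main}
Let $\Gamma$ be a connected graded ribbon graph and $X$ a nonempty Deligne--Mumford stack. The following are equivalent.
\begin{enumerate}
\item $\CPM(\Gamma)\cong\Perf(X)$.
\item $X$ is a balloon stack, a point or a double point, and the graded surfaces of $\Gamma$ and $\Gamma_X$ are isomorphic.
\end{enumerate}
When they hold, $\cW(\Gamma)\cong D^b(X)$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:HMS} shows that (2) implies (1). Assume (1). By Proposition \ref{prop:balloon}, $X$ is of the stated kind, so $\Perf(X)\cong\CPM(\Gamma_X)$. By Lemma \ref{lem:finite}, a product decomposition of $\Perf(X)$ would give one of $D^b(X)$. Hence $\Gamma_X$ is connected. Applying Proposition \ref{prop:wrapped} to both graphs gives $\cW(\Gamma)\cong D^b(X)\cong\cW(\Gamma_X)$. Now use Theorem \ref{thm:torelli}.
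\end{proof}

\section{Spin parity and the classification}

\subsection{The parity of a ring}

Consider ring data, possibly disconnected, in which every $m_v$ is odd. The sign $\varepsilon$ is then defined, and it is multiplicative under disjoint union. A flat torus has $\varepsilon=-1$. We will use the Zolotarev--Frobenius lemma: for odd $m$, multiplication by a unit $k$ permutes $\bZ/m$ with sign $\jac km$.

\begin{lemma}\label{lem:reglue}
Cut the surface along the cores of some wheels, and reglue the lower halves to the upper halves by a permutation $\rho$. Then $\varepsilon$ is multiplied by the sign of $\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is a transposition. The two closed surfaces are $Z\cup U$ and $Z\cup U'$, where $U$ and $U'$ are pairs of annuli. Join the two annuli of $U$ by a tube whose meridian has $q=0$, and do the same for $U'$. This does not change the Arf invariants. It turns both $U$ and $U'$ into a four-holed sphere $F$, and we identify the two relative to the boundary.

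We now have two spin structures on $Z\cup F$ that agree on $Z$. They differ by a class $c\in H^1(F,\partial F;\bF_2)\cong H_1(F;\bF_2)$ that does not depend on $Z$. Their Arf invariants differ by $q(c)$. The class $c$ is a sum of disjoint boundary circles, each with $q=1$, so $q(c)$ does not depend on $Z$ either. When $Z$ consists of two cylinders, the regluing turns two flat tori into one. Thus $q(c)=1$.
\end{proof}

\begin{lemma}\label{lem:onenode}
Let $m$ be odd, and let $k$ and $k+1$ be units modulo $m$. The ring with the single node $(\bZ/m,1,k)$ has $\varepsilon=-\jac{-2k}{m}$.
\end{lemma}

\begin{proof}
The surface $\overline\Sigma$ consists of one cylinder and has one cone point, so $H_1(\overline\Sigma;\bF_2)$ has dimension $m+1$. Align the intervals so that the bottom label $jk$ lies below the top label $-j$. Let $\alpha$ be the core of the cylinder. Let $\beta$ be the union of the vertical segments through the midpoints of the intervals.

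The class $\beta$ is a disjoint union of closed geodesics, one for each cycle of multiplication by $-1/k$ on $\bZ/m$. Every simple closed geodesic has $q=1$. Since $m$ is odd, we get
$$\alpha\cdot\beta=1,\qquad q(\alpha)=1,\qquad(-1)^{q(\beta)}=-\jac{-k}{m}.$$

Cut $\overline\Sigma$ along $\alpha$ to obtain a surface $P$. The group $\bZ/m$ acts on $P$ by translating the labels, and it preserves the vector field. The $m$ arcs of $\beta$ cut $P$ into a disc. So they form a basis of $H_1(P,\partial P;\bF_2)$, which is the regular representation. By duality $H_1(P;\bF_2)=\langle\alpha\rangle\oplus V$, where $V$ contains each nontrivial character once. Since $\beta$ is an invariant relative class, it is orthogonal to $V$. Therefore
$$H_1(\overline\Sigma;\bF_2)=\langle\alpha,\beta\rangle\perp V.$$

Decompose $V$ by the order $h$ of the character. This gives orthogonal summands $V_h$ of dimension $\varphi(h)$, for $1<h\mid m$. Let $\varepsilon_h$ be the sign of $q$ on $V_h$, and let $\ell$ be a prime dividing $h$. An element of order $\ell$ in $\bZ/h$ preserves $q$ and acts freely on $V_h-\{0\}$. So
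$$\varepsilon_h\,2^{\varphi(h)/2}=\sum_{x\in V_h}(-1)^{q(x)}\equiv1\pmod\ell.$$
By Euler's criterion, $\varepsilon_h=\jac2\ell^{\varphi(h)/(\ell-1)}$. This is $\jac2\ell$ if $h$ is a power of $\ell$, and $1$ otherwise. The product of the $\varepsilon_h$ is therefore $\jac2m$. Multiplying by the sign $-\jac{-k}{m}$ of $\langle\alpha,\beta\rangle$ proves the lemma.
\end{proof}

\begin{corollary}\label{cor:parity}
Consider a ring datum with every $B_v=0$, and write $b_v=k_va_v$. Suppose that each node has either $m_v=1$, or $m_v=|A_v|$ with $m_v$ odd. Then
$$\varepsilon=-\prod_v\jac{-2k_v}{m_v}.$$
\end{corollary}

\begin{proof}
Regluing the $r$ wheels by an $r$-cycle turns the ring into $r$ rings with one node each. Those with $m_v=1$ are flat tori. Apply Lemmas \ref{lem:reglue} and \ref{lem:onenode}.
\end{proof}

\subsection{Compact graphs}

Call a list $(m_1,\ldots,m_n)$ \emph{exceptional} if its entries are pairwise coprime and each is an odd square or three times an odd square. The entry $1$ may be repeated.

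\begin{theorem}\label{thm:compact}
A compact connected graded ribbon graph has a mirror if and only if the following hold.
\begin{enumerate}
\item The line field is orientable, and the punctures have angles $m_i\geq1$.
\item If the genus is one, then $\widetilde A=0$.
\item If $(m_1,\ldots,m_n)$ is exceptional, then $\varepsilon=-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we must decide which graded surfaces come from connected ring data.

\emph{Necessity.} Condition (1) follows from Proposition \ref{prop:invariants}. By \eqref{eq:PH}, the genus is one exactly when every angle is $1$. In that case $\overline\Sigma$ is a flat torus, so (2) and (3) hold.

Now suppose the angles are exceptional and not all $1$. A node with $m_v>1$ contributes just one puncture, because the angles are coprime. So $A_v$ is cyclic of order $m_v$, generated by $a_v+b_v$. A node with $m_v=1$ has $b_v=-a_v$. Multiplying the equalities $|A_v|/\ord(b_v)=|A_{v+1}|/\ord(a_{v+1})$ around the ring gives
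$$\prod_v\ord(a_v)/\ord(b_v)=1.$$
The $v$th factor involves only primes dividing $m_v$. By coprimality, every factor is $1$. So $\langle a_v\rangle=\langle b_v\rangle$ at each node, and all the $B_v$ have the same order. At a node with $m_v>1$ this subgroup contains the generator $a_v+b_v$. Hence every $B_v$ is zero, and Corollary \ref{cor:parity} applies.

If $m_v$ is a square, its Jacobi symbol is $1$. If $m_v$ is three times a square, then $k_v\equiv1\pmod3$, because $k_v$ and $k_v+1$ are units. The symbol is then $\jac{-2}{3}=1$. Thus $\varepsilon=-1$.

\emph{Sufficiency.} By \eqref{eq:PH}, the number of even $m_i$ is even. For each odd angle $m$, take the node $(\bZ/m,1,1)$. Group the even angles in pairs $(m,m')$, and for each pair take the consecutive nodes
\begin{equation}\label{eq:pair}
(\bZ/m,1,-2),\qquad(\bZ/m',-2,1).
\end{equation}
The group $B$ between these two is $\bZ/2$, and all other $B_v$ are zero. A datum with some $B_v=0$ is connected, since each wheel is joined to a wheel at each adjacent position. So we have a connected ring with the required angles.

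By Theorem \ref{thm:LP}, this ring gives the desired surface if some angle is even or if the genus is one. It also does so if the angles are exceptional, since it then has $\varepsilon=-1$. It remains to obtain both signs when the angles are odd and not exceptional. There are two cases.

Suppose that some angle $m$ is neither a square nor three times a square. Then a prime $\ell\geq5$ divides $m$ to an odd power. Choose $k$ to be a nonresidue other than $-1$ modulo $\ell$, and to be $1$ modulo the other primes dividing $m$. Then $k$ and $k+1$ are units, and $\jac km=-1$. Replacing $(\bZ/m,1,1)$ by $(\bZ/m,1,k)$ reverses $\varepsilon$, by Corollary \ref{cor:parity}.

Otherwise, two of the angles $m$ and $m'$ have a common odd prime factor $\ell$. Choose $a$ so that $a$ and $a+\ell$ are units modulo $mm'$. This is possible because every prime involved is at least $3$. For these two angles use the consecutive nodes
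$$(\bZ/m,a,\ell),\qquad(\bZ/m',\ell,a).$$
The group between them is $\bZ/\ell$, and we may glue by any automorphism of it. Every choice gives a connected ring with the required angles. Changing the automorphism by a nonresidue reglues the $\ell$ wheels by an odd permutation. This reverses $\varepsilon$, by Lemma \ref{lem:reglue}.
\end{proof}

\begin{remark}
Take a holomorphic one-form on a closed surface, and remove a nonempty finite set that contains its zeros. By \cite{KZ} and Theorem \ref{thm:LP}, the graded surfaces obtained are those satisfying (1) and (2), except for the even one with angles $(3,1,\ldots,1)$. So a compact graph has a mirror exactly when it comes from a one-form and is not both even and exceptional. The first one-forms without a mirror are the even ones of genus $5$ with a single zero. The next genera in which a single zero is exceptional are $13$, $14$ and $25$.
\end{remark}

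\subsection{Noncompact graphs}

\begin{theorem}\label{thm:noncompact}
Let $\Gamma$ be a connected graded ribbon graph with $p\geq1$ stopped circles. If $p=1$, then $\Gamma$ has a mirror if and only if its surface is that of a point or a double point. If $p\geq2$, then $\Gamma$ has a mirror if and only if the following hold.
\begin{enumerate}
\item The line field is orientable, the stopped circles have winding number zero, and the punctures have angles $m_i\geq1$.
\item Some connected chain datum has the same angles and the same numbers of stops, as listed in Proposition \ref{prop:invariants}.
\end{enumerate}
For $p=2$, condition (2) follows from (1). For $p=3$, given (1), it holds if and only if two of the stopped circles carry equally many stops.
\end{theorem}

\begin{proof}
A chain has at least two stopped circles, while a point or a double point has one. So Theorem \ref{thm:main} and Proposition \ref{prop:invariants} give the case $p=1$ and the necessity of (1) and (2).

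A surface satisfying (1) has a boundary circle with $w=0$. Hence $\varepsilon$ is undefined, and $\widetilde A=2$ if the genus is one. By Theorem \ref{thm:LP}, the surface is determined by its angles and its numbers of stops. This proves sufficiency.

By \eqref{eq:PH}, the number of even angles is congruent to $p$ modulo $2$. For $p=2$, arrange the nodes $(\bZ/m,1,1)$ and the pairs \eqref{eq:pair} in a chain, with ends $(\bZ/s,1)$ and $(\bZ/s',1)$. The numbers $s$ and $s'$ of stops are arbitrary. For $p=3$, one even angle $m$ is left over. Put the node $(\bZ/m,1,-2)$ last, and follow it by the end $(\bZ/2s',2)$. This gives stop numbers $s,s',s'$. Conversely, if $p=3$, then two of the stopped circles lie at the same end of the chain, so they carry equally many stops.
\end{proof}

\begin{remark}
Condition (2) is a finite check for every $p$. The orders of the groups at the nodes add up to $\sum m_i$, and the orders of the two end groups add up to the number of stops. It implies that at most two different numbers of stops occur. We do not give a closed formula for it when $p\geq4$.
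\end{remark}

\end{document}
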